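\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\topic}[1]{\bigskip\noindent\textbf{\textsc{#1}}}

\begin{document}

\title[Convergence and rupture for a relaxed rimming-flow equation]{Global convergence and finite-time rupture for a second-order relaxation of the rimming-flow equation}
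\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barthwal, Joussen, Lienstromberg and Rohde approximate the capillary rimming-flow equation by a parabolic-elliptic system with a large parameter $\alpha$. Their convergence theorem assumes that the relaxed film height stays non-negative. We remove this assumption. For every admissible mobility and every non-negative $H^1$ initial value there are global relaxed solutions. They stay above $-C\alpha^{-1/4}$ and converge along subsequences to a global non-negative weak solution. We also show that the assumption can fail: for mobilities $u^n$ with $0<n\le n_*$, where $n_*>2$, and for Navier slip, there are smooth positive initial values that rupture in finite time, for every large $\alpha$. This gives a negative answer to the question of global positivity left open by these authors. Finally, if the limit solution is uniformly positive, we obtain the optimal rate $1/\alpha$, uniformly in time and including the long-time limits. For $n\ge 7/2$ this covers all positive $H^1$ initial values.
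\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the limit $\alpha\to\infty$ in the relaxation system
\begin{equation}\label{eq:R}
\begin{cases}
v_t-\big(m(w)\,\alpha(v-w)_x\big)_x=0, & t>0,\ x\in\Sp,\\
w_{xx}+w+\alpha(v-w)=0, & t>0,\ x\in\Sp,\\
v(0,\cdot)=v_0
\end{cases}
\end{equation}
on $\Sp=\R/2\pi\mathbb Z$. It was proposed in \cite{BJLR} as an approximation of the rimming-flow equation
\begin{equation}\label{eq:RF}
u_t+\big(m(u)(u_{xxx}+u_x)\big)_x=0,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $u$ is the thickness of a viscous film that lines a rotating cylinder and moves under surface tension. The mobility $m$ vanishes at zero. The standard examples are the powers $m(u)=u^n$, with $n=3$ for no slip, and the Navier slip law $m(u)=u^3+\lambda u^2$. Equation \eqref{eq:RF} also arises for two-fluid Taylor--Couette flow, and its dynamics near constants is described in \cite{PV}. The circle has critical length, in that the energy does not see the first Fourier modes.

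The convergence theorem \cite[Theorem 2.13]{BJLR} is conditional. It states that if \eqref{eq:R} has weak solutions with $w\ge0$ on a common interval $[0,T]$ for all $\alpha\ge2$, then a subsequence converges to a weak solution of \eqref{eq:RF}. Such solutions are provided there for a short time when the initial value is positive, and for all times when it is close to a constant and $\alpha$ is large. In the second case the long-time limits converge as well, but no rate is obtained. Whether $w$ always stays positive for positive $v_0$ is stated as an open problem in \cite[Section 3]{BJLR}, where simulations are reported that suggest a positive answer for $n>3/2$.

For the thin-film equation $u_t+(u^nu_{xxx})_x=0$, non-negative weak solutions were constructed by Bernis and Friedman \cite{BF}. Positivity is preserved for $n\ge4$ \cite{BF}, and in fact for $n\ge7/2$ \cite{BBDK}. Under forcing at the boundary, finite-time rupture is known for $n<1/2$ \cite{BBD}, and rupture in finite or infinite time for $n=1$ \cite{CENV}. Hilder and Jansen \cite{HJ} have recently proved finite-time rupture without forcing for $0<n<1$, by a modulation analysis of a descending parabola. Our rupturing solutions of \eqref{eq:R} also have a nearly parabolic neck. The proof, however, uses the second-order structure of \eqref{eq:R}, and it makes no claim about rupture for \eqref{eq:RF}.

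Related relaxations have been studied for the Cahn--Hilliard equation. Perthame and Poulain \cite{PP} evaluate the mobility at $v$, which yields an entropy estimate. The model of Duda, Sarmiento and Fried \cite{DSF} has the same structure as \eqref{eq:R}. Conti, Galimberti, Gatti, Giorgini and Ricchi \cite{CGGGR} prove existence and convergence for it with degenerate mobility, when a logarithmic potential confines the solution to the physical range. No such potential is present in \eqref{eq:R}. For non-degenerate mobility in two dimensions they also obtain an error of order $\alpha^{-1/2}$ on bounded time intervals. For a hyperbolic relaxation of thin-film equations and its relative energy we refer to \cite{BDR}.

\subsection{Notation}
We write $\hat f_k$ for the Fourier coefficients of $f$, $\bar f$ for its mean and $P_{\ge2}$ for the projection onto the modes $|k|\ge2$. We set $\norm f_{H^r}^2=2\pi\sum_k(1+k^2)^r|\hat f_k|^2$ and $\norm f=\norm f_{L^2}$. Spaces such as $L^2((0,T);H^1(\Sp))$ are abbreviated as $L^2H^1$.

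Throughout, $\alpha\ge2$. The second equation in \eqref{eq:R} says that $w=S_\alpha v$, where $S_\alpha$ is the Fourier multiplier with symbol
\[
\sigma_k=\frac{\alpha}{\alpha+k^2-1}.
\]
Its kernel is a positive multiple of $\cosh(\sqrt{\alpha-1}\,(\pi-|x|))$, $|x|\le\pi$. With $\Lc f=f_{xxx}+f_x$, the first equation becomes $v_t+(m(w)\Lc w)_x=0$. We use the energies
\[
E[f]=\pi\sum_{|k|\ge2}(k^2-1)|\hat f_k|^2,\qquad
E_\alpha[f]=\pi\sum_{|k|\ge2}(k^2-1)\sigma_k^{-1}|\hat f_k|^2 .
\]
They satisfy $E[f]\le E_\alpha[f]\le\norm{\Lc f}^2$, and for $w=S_\alpha v$ we have
\begin{equation}\label{eq:energies}
E_\alpha[w]=E[w]+\frac\alpha2\norm{P_{\ge2}(v-w)}^2\le E[v].
\end{equation}

\subsection{Main results}
Section \ref{sec:conv} contains the unconditional convergence result, Theorem \ref{thm:conv}. We extend $m$ by zero to negative arguments and allow $w$ to change sign. Global solutions then exist for all non-negative $u_0\in H^1(\Sp)$ and all $\alpha\ge2$. They satisfy $w\ge-C\norm{u_0}_{H^1}\alpha^{-1/4}$ with an absolute constant $C$, and all conclusions of \cite[Theorem 2.13]{BJLR} hold on every bounded time interval.

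Section \ref{sec:rupture} shows that this result cannot be had within the class of non-negative weak solutions used in \cite{BJLR}. By Theorem \ref{thm:rupture}, for $0<n\le n_*$ and every large $\alpha$, an open set of positive initial values leads to rupture. The exponent $n_*>2$ is not explicit. For $n<2$, Theorem \ref{thm:generic} shows that the hypothesis of \cite[Theorem 2.13]{BJLR} fails for every $T>0$ for a generic initial value with a zero. For $n>n_*$ we prove rupture only under the weaker requirement $w(0)>0$, see Proposition \ref{prop:alln}. We do not decide whether $v_0>0$ prevents rupture at a fixed $\alpha$ for these exponents, nor whether it does so for $n=3$.

In Section \ref{sec:rate} we fix the initial value and assume that the solution of \eqref{eq:RF} is bounded away from zero. Theorem \ref{thm:rate} then gives positivity of $w$ for large $\alpha$ and an error of order $1/\alpha$ up to $t=\infty$. This makes the long-time consistency of \cite[Theorem 4.5]{BJLR} quantitative. By Corollary \ref{cor:large}, it applies to positive initial values of any size if $n\ge7/2$.

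\section{Global existence of generalised solutions and convergence to the limit equation}\label{sec:conv}

We admit the same mobilities as \cite{BJLR}.

\begin{assumption}
The mobility $m\in C([0,\infty))\cap C^\infty((0,\infty))$ is positive on $(0,\infty)$ and satisfies $m(0)=0$. We set $m=0$ on $(-\infty,0)$.
\end{assumption}

Let $w$ be continuous on $[0,T]\times\Sp$, and suppose that the distribution $\Lc w$ is locally square integrable on the open set $\{w>0\}\subset(0,T)\times\Sp$. We define the flux and the dissipation by
\[
J[w]=\mathbf 1_{\{w>0\}}\,m(w)\Lc w,\qquad
\Dc_t[w]=\int_0^t\!\!\int_{\{w>0\}}m(w)|\Lc w|^2 .
\]
Whenever we write $\Dc_T[w]<\infty$, this local integrability is understood. We first recall the notions of solution from \cite[Definitions 2.2 and 2.3]{BJLR}.

\begin{definition}[Weak solutions]\label{def:weak}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A weak solution of \eqref{eq:RF} on $[0,T]$ is a continuous function $u\ge0$ in $L^2H^1$ with $u(0)=u_0$, such that $u_{xxx}$ exists weakly on $\{u>0\}$, $m(u)u_{xxx}\in L^2(\{u>0\})$, and $u_t+J[u]_x=0$ in $L^2H^{-1}$.
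\item A non-negative weak solution of \eqref{eq:R} on $[0,T]$ is a pair $v\in L^2H^1\cap H^1H^{-1}$, $w=S_\alpha v\ge0$, with $v(0)=v_0$ and $v_t+(m(w)\Lc w)_x=0$ in $L^2H^{-1}$.
\end{enumerate}
\end{definition}

In case (ii) one has $w\in L^2H^3\cap H^1H^1\subset C([0,T];H^2)$ and $E_\alpha[w(t)]+\Dc_t[w]=E_\alpha[w(0)]$, see \cite[Proposition 2.5 and Lemma 2.8]{BJLR}. We now drop the sign condition, and we require third derivatives only where the mobility is positive.

\begin{definition}[Generalised solutions]
A generalised solution of \eqref{eq:R} on $[0,T]$ consists of a weakly continuous map $v\colon[0,T]\to L^2(\Sp)$ with $v(0)=v_0$ and of $w=S_\alpha v$, such that
\begin{equation}\label{eq:EI}
E_\alpha[w(t)]+\Dc_t[w]\le E_\alpha[w(0)],\qquad 0\le t\le T,
\end{equation}
and $v_t+J[w]_x=0$ in the sense of distributions. A solution of any of these types is global if it is a solution on $[0,T]$ for every $T>0$.
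\end{definition}

Non-negative weak solutions are generalised solutions. Conversely, a generalised solution with $\min w>0$ is a non-negative weak solution, because $v_x=w_x-\alpha^{-1}\Lc w$.

In \cite{BJLR} the first Fourier modes are controlled through the sign of $w$. The next lemma supplies a substitute. It rests on the fact that $v$ cannot change where $w$ is negative.

\begin{lemma}[Lower bound and uniform estimates]\label{lem:apriori}
Let $v_0\ge0$ and $\norm{v_0}_{H^1}\le B$. Every generalised solution on $[0,T]$ satisfies
\begin{equation}\label{eq:apriori}
w\ge-CB\alpha^{-1/4},\qquad \norm{w(t)}_{H^1}\le CB,\qquad \norm{v(t)-w(t)}\le CB\alpha^{-1/2},
\end{equation}
with an absolute constant $C$. Moreover, with $C'$ depending only on $B$ and $m$,
\begin{equation}\label{eq:hoelder}
\norm{J[w]}_{L^2L^2}\le C',\qquad |w(t,x)-w(t',x')|\le C'\big(|t-t'|^{1/8}+|x-x'|^{1/2}\big).
\end{equation}
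\end{lemma}

\begin{proof}
The mean of $v$ is conserved, and $\bar w=\frac{\alpha}{\alpha-1}\bar v_0$. Together with \eqref{eq:energies} and \eqref{eq:EI}, this gives $\norm{P_{\ge2}w}_{H^1}\le CB$ and the last bound in \eqref{eq:apriori}. Let $\nu$ be the maximum of the negative part of $w$ on $[0,T]\times\Sp$. Since $w+\nu\ge0$, we have $|\hat w_{\pm1}|\le\bar w+\nu$.

Let $I\subset\Sp$ be an interval of length $d=\frac18\alpha^{-1/2}$. Choose $0\le\varphi\in C_c^\infty(I)$ with $\int\varphi=1$ and $\norm\varphi\le Cd^{-1/2}$, and put $g(t)=\int v(t)\varphi$. For $x\in I$,
\[
|w(t,x)-g(t)|\le CBd^{1/2}+2(\bar w+\nu)d+CB(\alpha d)^{-1/2}\le CB\alpha^{-1/4}+\frac\nu4=:\delta .
\]
At times with $g(t)<-\delta$ we therefore have $w(t)<0$ on $I$, so that the flux vanishes there. Hence the continuous function $g$ is locally constant on $\{g<-\delta\}$. As $g(0)\ge0$, this set is empty, and $w\ge-2\delta$ on $[0,T]\times I$. The interval was arbitrary, so $\nu\le2\delta$, that is, $\nu\le4CB\alpha^{-1/4}$. This also bounds $\hat w_{\pm1}$ and proves \eqref{eq:apriori}.

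Now $m(w)$ is bounded, and the estimate for the flux follows from \eqref{eq:EI}. Since $\sigma_k\le2$, the equation yields $\norm{w(t)-w(t')}_{H^{-1}}\le C'|t-t'|^{1/2}$. The H\"older estimate follows from $H^1\subset C^{1/2}$ and
\begin{equation}\label{eq:interp}
\norm f_{L^\infty}\le C\norm f_{H^{-1}}^{1/4}\norm f_{H^1}^{3/4}.\qedhere
\end{equation}
\end{proof}

Limits of fluxes are identified by the argument of \cite{BF}.

\begin{lemma}[Convergence of fluxes]\label{lem:flux}
Let continuous functions $w_j$ converge uniformly to $w$ on $[0,T]\times\Sp$, with $\sup_j\Dc_T[w_j]<\infty$. Then $\Lc w_j\rightharpoonup\Lc w$ in $L^2(\{w>\eps\})$ for each $\eps>0$. Moreover, $\Dc_t[w]\le\liminf\Dc_t[w_j]$ for $t\le T$, and $J[w_j]\rightharpoonup J[w]$ in $L^2L^2$.
\end{lemma}

\begin{proof}
On $\{w>\eps\}$ the functions $m(w_j)$ converge uniformly and are eventually bounded away from zero. Thus $\Lc w_j$ is bounded in $L^2$ there, and its distributional limit is $\Lc w$. This proves convergence of the fluxes and lower semicontinuity of the dissipation on this set. On its complement we have $\limsup\norm{J[w_j]}_{L^2}^2\le C\max_{[0,2\eps]}m$. Now let $\eps\to0$.
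\end{proof}

\begin{theorem}[Unconditional convergence]\label{thm:conv}
Let $u_0\in H^1(\Sp)$ be non-negative and let $v_0=u_0$.
\begin{enumerate}[label=(\roman*)]
\item For each $\alpha\ge2$ there is a global generalised solution $(v^\alpha,w^\alpha)$ of \eqref{eq:R}. Every such solution satisfies \eqref{eq:apriori} and \eqref{eq:hoelder} on $[0,\infty)$, with $B=\norm{u_0}_{H^1}$.
\item For any choice of these solutions, every sequence $\alpha\to\infty$ has a subsequence along which, for all $T>0$,
\[
\begin{cases}
w^\alpha\to u & \text{uniformly on $[0,T]\times\Sp$ and weakly-$*$ in }L^\infty H^1,\\
v^\alpha\to u & \text{in }L^\infty L^2,\\
v^\alpha_t\rightharpoonup u_t & \text{in }L^2H^{-1},\\
w^\alpha_{xxx}\rightharpoonup u_{xxx} & \text{in }L^2_{\mathrm{loc}}(\{u>0\}).
\end{cases}
\]
The limit $u\ge0$ is a global weak solution of \eqref{eq:RF}. It satisfies \eqref{eq:hoelder} and $E[u(t)]+\Dc_t[u]\le E[u_0]$ for all $t\ge0$.
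\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(i):} The bound on $\norm w_{L^\infty}$ given by \eqref{eq:apriori} does not depend on $m$, and the two lemmas do not use smoothness of $m$. We may therefore make $m$ constant beyond this bound, and assume that $m$ is bounded.

Let $\Pi_N$ be the projection onto the modes $|k|\le N$. By Peano's theorem, the system
\[
v^N_t+\Pi_N\big(m(w^N)\Lc w^N\big)_x=0,\qquad w^N=S_\alpha v^N,\qquad v^N(0)=\Pi_Nu_0
\]
has a local solution. Testing with $w^N_{xx}+w^N$ gives \eqref{eq:EI} with equality. Hence $P_{\ge2}v^N$ is bounded in $L^\infty L^2$ and $v^N_t$ is bounded in $L^2H^{-1}$. The second bound controls the modes $|k|\le1$ on bounded time intervals, so the solutions are global. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $v$ in $C([0,T];H^{-1})$ for each $T$, and weakly in $L^2$ at each time. Then $w^N\to S_\alpha v$ uniformly on $[0,T]\times\Sp$. Lemma \ref{lem:flux} and the lower semicontinuity of $E_\alpha$ show that the limit is a generalised solution. The bounds are those of Lemma \ref{lem:apriori}.

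\step{(ii):} By Lemma \ref{lem:apriori} and a diagonal argument, a subsequence of $w^\alpha$ converges locally uniformly, and weakly-$*$ in $L^\infty H^1$, to a function $u$. The first bound in \eqref{eq:apriori} gives $u\ge0$, and the third gives the convergence of $v^\alpha$. Also $u(0)=\lim S_\alpha u_0=u_0$. Lemma \ref{lem:flux} yields the other two convergences and $u_t+J[u]_x=0$. Since $J[u]$ and $m(u)u_x$ are square integrable, so is $m(u)u_{xxx}$ on $\{u>0\}$. Finally, we take the lower limit in $E[w^\alpha(t)]+\Dc_t[w^\alpha]\le E[u_0]$.
\end{proof}

\section{Finite-time rupture for the relaxation system}\label{sec:rupture}

By \cite[Theorem 3.2]{BJLR}, a positive $v_0\in H^2(\Sp)$ generates a unique strong solution of \eqref{eq:R} with $w>0$ on a maximal interval $[0,T_\alpha)$. If $T_\alpha<\infty$, then $\min w(t)\to0$ as $t\nearrow T_\alpha$. We show that this alternative does occur.

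\begin{theorem}[Finite-time rupture]\label{thm:rupture}
For every $\Lambda\ge1$ there are $n_*>2$, $\alpha_*\ge2$ and $C_*>0$ with the following property. Let $0<n\le n_*$, and let $m$ be non-decreasing with
\[
\Lambda^{-1}\xi^n\le m(\xi)\le\Lambda\xi^n,\qquad 0\le\xi\le4 .
\]
Then for each $\alpha\ge\alpha_*$ there is a non-empty open set $U\subset H^1(\Sp)$ of strictly positive functions such that, for $v_0\in U$, the system \eqref{eq:R} has no non-negative weak solution on $[0,C_*\alpha^{n-2}]$. In particular, $T_\alpha\le C_*\alpha^{n-2}$ for every smooth $v_0\in U$.
\end{theorem}

Power laws correspond to $\Lambda=1$, and the Navier slip law is covered with $n=2$. The set $U$ depends on $\alpha$. For $n<2$, the obstruction is also present for fixed initial values.

\begin{theorem}[Generic non-existence]\label{thm:generic}
Let $0<n<2$, and let $m$ be non-decreasing with $m(\xi)/\xi^n$ bounded above and away from zero as $\xi\searrow0$. The complete metric space $\mathcal X=\{v_0\in H^1(\Sp):\min v_0=0\}$ contains a dense $G_\delta$ set of initial values with the following property. For every $T>0$ there are arbitrarily large $\alpha$ for which \eqref{eq:R} has no non-negative weak solution on $[0,T]$.
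\end{theorem}

\topic{The rescaled neck.}
Both theorems come from a perturbation of $1-\cos x$ near its zero. Put
\[
\ell=(\alpha-1)^{-1/2},\qquad \kappa=1+\ell^2=\alpha\ell^2,\qquad t_\alpha=\frac{\ell^4}{\kappa\,m(\ell^2)},
\]
and rescale a non-negative weak solution by $x=\ell y$, $t=t_\alpha s$, $w=\ell^2W$ and $v=\ell^2V/\kappa$. On the circle $|y|\le\pi/\ell$ we obtain
\begin{equation}\label{eq:neck}
V_s+(\mu q_y)_y=0,\qquad V=W-W_{yy},\qquad q:=W_{yy}+\ell^2W-1=\kappa W-V-1,
\end{equation}
where $\mu=m(\ell^2W)/m(\ell^2)$. The dissipation transforms according to
\begin{equation}\label{eq:Dscale}
\int_0^s\!\!\int\mu q_y^2=\kappa\ell^{-3}\,\Dc_{t_\alpha s}[w].
\end{equation}
With $K=(1-\partial_y^2)^{-1}$, it follows from \eqref{eq:neck} that
\begin{equation}\label{eq:q}
q_s-(\mu q_y)_y=\kappa W_s,\qquad W_s=-K(\mu q_y)_y .
\end{equation}
The kernel of $K$ is positive and has integral one. The kernel and its derivative are bounded by $C\ee^{-\operatorname{dist}(y,z)}$, uniformly in $\ell\le1$.

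For $0<\theta<1/2$ we compare $W$ with the kinked profile
\[
Z(y)=\ell^{-2}(1-\cos\ell y)-\theta\ell^{-1}\sin(\ell|y|),
\]
and we set $\eta=W-Z$ and $h(s)=W(s,0)=\eta(s,0)\ge0$. For $\ell|y|\le1/2$ we have
\begin{equation}\label{eq:Z}
\tfrac25y^2-\theta|y|\le Z\le\tfrac12y^2,\qquad Z_{yy}+\ell^2Z=1-2\theta\delta_0,\qquad q=\eta_{yy}+\ell^2\eta-2\theta\delta_0 .
\end{equation}

The idea is as follows. The mismatch of slopes in $Z$ acts on the neck like a constant downward force, so the energy relative to $Z$ contains the term $2\theta h$. While $h\ge0$, only a bounded amount of energy can be dissipated. On the other hand, a maximum principle keeps the neck convex, and a convex neck cannot balance the force. Energy is therefore dissipated at a definite rate. Arguing from dissipation and the absence of a suitable equilibrium is in the spirit of \cite{BBD,CENV}, where the force is imposed at a boundary. Here it is stored in the initial value, and we localise by weighted energy estimates of the kind used for thin films in \cite{Bernis}.

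\begin{proposition}[Collapse of the neck]\label{prop:neck}
For every $\Lambda\ge1$ there are $\theta\in(0,1/2)$ and $s_*>0$ with the following property. There is no sequence of rescaled non-negative weak solutions on $[0,s_*]$, with non-decreasing mobilities and with parameters $\ell\to0$, $A\to\infty$, $n\in(0,5/2]$, all of which may vary along the sequence, such that
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $\ell A\le1/2$, $A^{2n-4}\le2$, and $\Lambda^{-1}W^n\le\mu\le\Lambda W^n$;
\item $\norm{V(0)-\kappa Z-1}_{L^2(-A,A)}\to0$;
\item $W(s,y)\le h(s)+|y|^3$ for $|y|\ge A$;
\item $\sup_s\int_{-A}^A\eta_y^2+\int_0^{s_*}\!\int\mu q_y^2=o(A^3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that such a sequence exists. Steps (i) and (ii) hold for any $\theta$ and $s_*$. We fix $\theta$ in step (iii) and $s_*$ in step (iv). The constants $C$ and $C_1$ depend only on $\Lambda$. All assertions concern sufficiently late members of the sequence, and $o(1)$ refers to the limit along it with all other parameters fixed.

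Choose smooth even functions $\omega,\chi$ that are non-increasing on $[0,\infty)$, with $\omega=1$ on $[0,1]$, $\omega(y)=y^{-3}$ for $y\ge2$, $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$. For $R\ge3$ let $\omega_R=\omega(\cdot/R)$ and $\zeta=\omega_R\,\chi(\cdot/A)$. Define
\[
X_R=\theta h+\int_{-A}^A\omega_R\eta_y^2+\int_{-R}^Rq^2,\qquad
D_R=\int\omega_R\,\mu q_y^2,\qquad
Y_R=\int_{R\le|y|\le A}\omega_R\Big(\eta_y^2+\frac{\eta^2}{y^2}\Big).
\]
Both $X_R$ and $D_R$ are non-decreasing in $R$, and $X_R$ is continuous in $s$. By monotonicity of the weight, $\sqrt{\omega_R}\,|\eta-h|\le\big|\int_0^y\sqrt{\omega_R}\,|\eta_y|\big|$. The Hardy and Cauchy--Schwarz inequalities thus give
\begin{equation}\label{eq:hardy}
\int_{-A}^A\omega_R\frac{(\eta-h)^2}{y^2}\le4\int_{-A}^A\omega_R\eta_y^2,\qquad
|\eta-h|^2\le\frac{|y|X_R}{\omega_R(y)}\quad\text{for }|y|\le A .
\end{equation}
The first inequality also holds with $\zeta$ in place of $\omega_R$.

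\step{(i): A local energy inequality.}
Assume that $X_R\le M$ on $[0,s_1]$. If $R\ge R_0(M,\theta)$, then \eqref{eq:Z}, \eqref{eq:hardy}, (H3) and $h\le M/\theta$ imply on this interval that
\begin{equation}\label{eq:size}
W\le R^2\ \ (|y|\le R),\qquad \tfrac14y^2\le W\le y^2\ \ (R\le|y|\le A),\qquad W\le2|y|^3\ \ (|y|\ge A),
\end{equation}
and that $4h^2/R\le\theta h$. In particular, $Y_R\le9X_R+4h^2/R\le10X_R$. We claim that
\begin{equation}\label{eq:local}
X_R(s)+\int_0^sD_R\le17\theta+C_1\int_0^sY_R,\qquad s\le s_1 .
\end{equation}

Consider
\[
F=\frac12\int\zeta q^2+\frac\kappa2\int\zeta\,(\eta_y^2-\ell^2\eta^2)+2\kappa\theta h .
\]
Since $W_s=\eta_s\in L^2H^1$, the last identity in \eqref{eq:Z} gives
\[
\int\zeta qW_s=-\frac{d}{ds}\Big(\frac12\int\zeta\,(\eta_y^2-\ell^2\eta^2)+2\theta h\Big)-\int\zeta'\eta_yW_s .
\]
We test the first equation in \eqref{eq:q} with $\zeta q$ and use the second in the last integral. This yields
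\begin{equation}\label{eq:identity}
F'+\int\zeta\mu q_y^2=-\int\mu q_y\,(\zeta'q+\kappa Kf),\qquad f:=(\zeta'\eta_y)_y=\zeta''\eta_y+\zeta'(q-\ell^2\eta).
\end{equation}
The functions $\zeta'q$ and $f$ are supported in $R\le|y|\le A/2$, where
\[
|\zeta'q|+|f|\le C\omega_R\,y^{-2}\big(|yq|+|\eta_y|+|\eta/y|\big).
\]
For $R\le|z|\le A/2$ and all $y$, the bounds \eqref{eq:size} show that
\[
\frac{\mu(s,y)}{\omega_R(y)}\le C\big(1+\operatorname{dist}(y,z)\big)^{11}\frac{|z|^{2n}}{\omega_R(z)} .
\]
Indeed, for $|y|\le A$ we use $\max\{R,|y|\}\le|z|(1+\operatorname{dist}(y,z))$, and for $|y|\ge A$ we use $|y|\le2\operatorname{dist}(y,z)$. By $|Kf|^2\le K(f^2)$ and Fubini's theorem, it follows that $\int\mu|Kf|^2/\omega_R\le C\int|y|^{2n}f^2/\omega_R$. The right-hand side of \eqref{eq:identity} is therefore at most
\[
\frac14D_R+C\int_{R\le|y|\le A/2}\omega_R\,|y|^{2n-4}\Big(y^2q^2+\eta_y^2+\frac{\eta^2}{y^2}\Big).
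\]
On $I=(r,2r)$ with $R\le r\le A/2$, the function $q$ is the derivative of $\eta_y+\ell^2\int_r^y\eta$. Interpolation and scaling give
\[
\int_Iy^2q^2\le\eps\int_Iy^4q_y^2+C_\eps\int_I\Big(\eta_y^2+\frac{\eta^2}{y^2}\Big),
\]
and likewise on $-I$. We sum over dyadic intervals, on which $|y|^{2n}\le C\mu$ and $|y|^{2n-4}\le2$. For small $\eps$, the right-hand side of \eqref{eq:identity} is then at most $\frac12D_R+CY_R$.

Where $\zeta\ne\omega_R$ we have $\omega_R\le(4R/A)^3$. By (H4), replacing $\zeta$ with $\omega_R$ in $\int_{-A}^A\zeta\eta_y^2$ and in $\int_0^s\!\int\zeta\mu q_y^2$ therefore costs only $o(1)$. Moreover, $\ell|y|\le1/4$ on the support of $\zeta$, so \eqref{eq:hardy} gives $\ell^2\int\zeta\eta^2\le\frac12\int\zeta\eta_y^2+C\ell^2Rh^2$. Thus
\begin{equation}\label{eq:F}
\tfrac14X_R\le F+o(1),\qquad F(s)+\frac12\int_0^sD_R\le F(0)+C\int_0^sY_R+o(1).
\end{equation}

It remains to compute $F(0)$. Write $\eta(0,y)=2-\theta\ee^{-|y|}+\psi(y)$. By (H2) and \eqref{eq:Z}, $g=\psi-\psi''$ tends to zero in $L^2(-A,A)$. By (H3), $|\psi(\pm A)|\le h(0)+CA^3$. Extending $g$ by zero, we obtain
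\[
\psi=\tfrac12\ee^{-|\cdot|}*g+c_+\ee^{y}+c_-\ee^{-y},\qquad |c_\pm|\le C\big(h(0)+A^3\big)\ee^{-A}.
\]
Evaluation at $y=0$ shows that $h(0)$ is bounded, and then $\norm\psi_{H^2(-A/2,A/2)}\to0$. As $q(0)=-\theta\ee^{-|y|}+\psi''+\ell^2\eta(0)$, we find $F(0)\to\theta^2+2\theta(2-\theta)<4\theta$. With \eqref{eq:F}, this proves \eqref{eq:local}. It also gives $X_R(0)\le17\theta$, without any assumption on $X_R$.

\step{(ii): A bound independent of $s_*$.}
Take $M=18\theta\ee^{10C_1s_*}$ and $R\ge R_0(M,\theta)$. As long as $X_R\le M$, Gronwall's inequality and \eqref{eq:local} give $X_R\le\frac{17}{18}M$. By continuity, $X_R\le M$ and \eqref{eq:local} hold on all of $[0,s_*]$.

We apply this to the radii $R_i=2^iR$, $1\le i\le N$. Summing a geometric series gives $\sum_i\omega_{R_i}\mathbf 1_{\{|y|\ge R_i\}}\le C\omega_{R_N}$. Hence, by \eqref{eq:hardy},
\[
\sum_{i=1}^NY_{R_i}\le C\big(X_{R_N}+h^2/R\big)\le CM .
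\]
Fix $N\ge CC_1Ms_*/\theta$. Then $C_1\int_0^{s_*}Y_{R_i}\le\theta$ for at least one $i$. We use \eqref{eq:local} for this radius, together with the monotonicity in $R$. The conclusion is that for every fixed $R\ge3$, all sufficiently late members of the sequence satisfy
\begin{equation}\label{eq:small}
X_R(s)+\int_0^sD_R\le18\theta,\qquad 0\le s\le s_* .
\end{equation}

\step{(iii): Convexity of the neck.}
We show that, for $\theta$ small in terms of $\Lambda$ alone,
\begin{equation}\label{eq:convex}
W_{yy}\ge\tfrac12\quad\text{a.e. on }\{|y|<2,\ W<\tfrac18\}.
\end{equation}
By \eqref{eq:small} with $R=3$, \eqref{eq:hardy} and (H3), we have $h\le18$, $\norm{W(s)}_{H^2(-3,3)}\le C$ and $W\le C(1+|y|)^3$. The second equation in \eqref{eq:q} then gives
\[
\norm{W_s}_{L^\infty(-3,3)}\le C\int\ee^{-|y|}\mu|q_y|\le CD_3^{1/2}.
\]
Consequently,
\[
|W(s,y)-W(s',y')|\le C|y-y'|+C\sqrt{\theta|s-s'|},\qquad |y|,|y'|\le3 .
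\]
For small $\theta$ we also have $W(0,\cdot)\ge1$ on $[-3,3]$, and $W(s,\pm2)\ge\frac85-2\theta-6\sqrt\theta\ge1$.

Let $(s_0,y_0)$ belong to $\Sigma=\{|y|\le2,\ \frac18\le W\le\frac14\}$. For small $\theta$ and a suitable $r=r(\Lambda)\le1$, it follows that $s_0>1$ and that $\frac1{16}\le W\le1$ on
\[
Q=\{|s-s_0|<1,\ s<s_*,\ |y-y_0|<r\}.
\]
The equation for $q$ in \eqref{eq:q} is thus uniformly parabolic on $Q$. We use the local maximum estimate for linear equations in divergence form \cite[Chapter III, Theorem 8.1]{LSU}, which in one space dimension admits a right-hand side in $L^2$. It gives
\[
|q|\le C\big(\norm q_{L^2(Q)}+\norm{W_s}_{L^2(Q)}\big)\le C\sqrt\theta\quad\text{a.e. near }(s_0,y_0).
\]
We now fix $\theta$ so small that, in addition, $V=\kappa W-1-q\le-\frac12$ a.e. on $\Sigma$.

Let $\beta\ge0$ be smooth, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. The function $\mathbf 1_{\{|y|<2\}}\beta(W)(V+\frac12)$ belongs to $L^2H^1\cap H^1H^{-1}$. Its positive part $\phi$ vanishes at $s=0$, and it vanishes a.e. where $W\ge\frac18$. Derivatives of $\beta$ therefore do not contribute to the chain rule, and \eqref{eq:neck} gives
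\[
\frac12\frac d{ds}\int\phi^2=\int\mu q_y\phi_y=-\int\mu\phi_y^2+\kappa\int\mu W_y\phi_y\le-\kappa\int\mu W_{yy}\phi .
\]
In the last step we used that $\mu$ is a non-decreasing function of $W$. For a smooth such function this is an integration by parts, and the general case follows by uniform approximation. Where $\phi>0$ we have $\mu\le\Lambda$ and $-W_{yy}=V-W\le\phi$. Gronwall's inequality yields $\phi=0$, which implies \eqref{eq:convex}.

\step{(iv): A convex neck dissipates energy.}
We claim that there are $d,\ell_*>0$ and $R\ge3$, depending only on $\theta$, such that
\begin{equation}\label{eq:lower}
\int_{-R}^R\min\{W,1\}^3q_y^2\ge d
\end{equation}
whenever $\ell\le\ell_*$ and a function $0\le W\in H^3(-R,R)$ satisfies \eqref{eq:convex} and
\[
\theta W(0)+\int_{-R}^R(\eta_y^2+q^2)\le18\theta .
\]
Otherwise there are such functions with $R\to\infty$, $\ell\to0$, and with the integral in \eqref{eq:lower} tending to zero. A subsequence converges weakly in $H^2_{\mathrm{loc}}(\R)$ to a non-negative $C^1$ function, again denoted by $W$. It satisfies \eqref{eq:convex}, it is positive for $|y|\ge2$ by \eqref{eq:Z} and \eqref{eq:hardy}, and
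\[
W_{yy}-1\in L^2(\R),\qquad W_y-y+\theta\operatorname{sgn}y\in L^2(\R),\qquad W_{yyy}=0\ \text{ on }\{W>0\}.
\]
On a bounded component of $\{W>0\}$, the function $W$ would be a quadratic polynomial with two double zeros. There is thus no such component, and the zero set of $W$ is empty or an interval. By \eqref{eq:convex} it contains at most one point. On the unbounded components, square integrability forces $W_{yy}=1$. Hence $W_y-y$ is constant on $\R$. This is incompatible with the second condition above, since $\theta>0$, and the claim is proved.

By \eqref{eq:small}, \eqref{eq:convex} and (H1), we conclude that $D_R\ge d/\Lambda$ for almost every $s$. For $s_*=19\Lambda\theta/d$ this contradicts \eqref{eq:small}.
\end{proof}

\topic{Construction of the initial values.}
We will use that, for $\theta<1/2$,
\begin{equation}\label{eq:pos}
1-\cos x-\theta\ell|\sin x|+\alpha^{-1}\ge1-\sqrt{1+\theta^2\ell^2}+\alpha^{-1}\ge\tfrac34\alpha^{-1}.
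\end{equation}
The left-hand side corresponds to $V=\kappa Z+1$. Thus (H2) holds if $v_0$ is within $\alpha^{-2}$ of it in $L^2(-\ell A,\ell A)$, because the norm in (H2) is then $O(\ell^{3/2})$.

\begin{proof}[Proof of Theorem \ref{thm:rupture}]
Take $\theta$ and $s_*$ from Proposition \ref{prop:neck} with $\Lambda^2$ in place of $\Lambda$. For $A\ge2$ and $\ell A\le1/2$, let $U_{\alpha,A}$ be the open $H^1$-ball of radius $\alpha^{-2}$ about
\[
1-\cos x+\alpha^{-1}-\theta\ell\min\{|\sin x|,\sin(\ell A)\}.
\]
For large $\alpha$ its elements are positive by \eqref{eq:pos}. We claim that for some large $A$ the theorem holds with
\[
n_*=2+\frac{\log2}{2\log A},\qquad \alpha_*=4A^2+1,\qquad C_*=4\Lambda s_*,\qquad U=U_{\alpha,A}.
\]
Note that $t_\alpha\le\Lambda\ell^{4-2n}\le4\Lambda\alpha^{n-2}$. If the claim fails, there is thus a sequence of non-negative weak solutions on $[0,s_*t_\alpha]$ with $A\to\infty$, $\ell A\le1/2$, $A^{2n-4}\le2$, $n\le5/2$ and $v_0\in U_{\alpha,A}$.

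The $H^1$-distance between $v_0$ and $1-\cos x+\alpha^{-1}$ is at most $C(\ell^3A)^{1/2}$. The energy equality and \eqref{eq:energies} give
\begin{equation}\label{eq:near}
\norm{P_{\ge2}w(t)}_{H^1}^2+\Dc_t[w]\le C\ell^3A .
\end{equation}
Since $w\ge0$, we have $|\hat w_{\pm1}|\le\bar w\to1$. So eventually $w\le4$, and (H1) holds. We have already checked (H2). For $t\le s_*t_\alpha\le C/\ell$, the equation for the first Fourier mode gives
\[
\big|\hat w_1(t)+\tfrac12\big|\le C(1+\sqrt t)(\ell^3A)^{1/2}\le C\ell\sqrt A .
\]
In the rescaled variables, these two estimates show that
\[
W_y-\ell^{-1}\sin(\ell y)=a_1+a_2,\qquad \norm{a_1}_{L^2}+\norm{a_2}_{L^\infty}\le C\sqrt A .
\]
For $|y|\ge A$ we obtain $W-h\le\frac12y^2+C\sqrt A\,|y|\le|y|^3$, which is (H3). We also obtain $\int_{-A}^A\eta_y^2\le CA^2$. Together with \eqref{eq:Dscale} and \eqref{eq:near}, this gives (H4). We have reached a contradiction to Proposition \ref{prop:neck}.
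\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\mathcal X_k$ consist of those $v_0\in\mathcal X$ which, for some $\alpha\ge k$, admit no non-negative weak solution on $[0,1/k]$. By Baire's theorem it suffices to show that the interior of $\mathcal X_k$ is dense in $\mathcal X$.

Take $u_0\in\mathcal X$, with $u_0(0)=0$ after a rotation. Define $f=1-\cos x$ for $|x|\le2\rho$, $f(\pm3\rho)=0$ and $f=u_0$ for $|x|\ge4\rho$, and interpolate linearly in between. Since $u_0(\pm4\rho)^2=o(\rho)$, we have $f\to u_0$ in $H^1$ as $\rho\to0$. It is therefore enough to approximate $f$, for a fixed $\rho\le1/2$.

By Lemma \ref{lem:apriori}, all solutions with $v_0\ge0$ and $\norm{v_0-f}_{H^1}\le1$ have a common upper bound. Hence the condition on $\mu$ in (H1) holds for them with a fixed $\Lambda$. Let $\theta$ and $s_*$ be the corresponding constants. Choose a smooth cut-off $0\le\beta\le1$ that equals $1$ on $[-\rho,\rho]$ and is supported in $[-2\rho,2\rho]$, and set
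\[
f_\alpha=f+\beta\,\big(\alpha^{-1}-\theta\ell|\sin x|\big).
\]
Then $f_\alpha\in\mathcal X$ by \eqref{eq:pos}, and $f_\alpha\to f$ in $H^1$. Also $t_\alpha\to0$, because $n<2$. It remains to show that, for large $\alpha$, no $v_0\in\mathcal X$ with $\norm{v_0-f_\alpha}_{H^1}<\alpha^{-2}$ admits a non-negative weak solution on $[0,s_*t_\alpha]$.

Suppose that such solutions exist along a sequence $\alpha\to\infty$, and put $A=\rho/\ell$. Then (H1) and (H2) hold, and (H3) follows from $W\le C\ell^{-2}\le A^3$. For any choice of times $t\in[0,s_*t_\alpha]$, Lemma \ref{lem:apriori} shows that $w(t)\to f$ uniformly and weakly in $H^1$. Consequently,
\[
E[w(t)]+\Dc_t[w]\le E[v_0]\longrightarrow E[f]\le\liminf E[w(t)].
\]
Hence $\Dc_t[w]\to0$ and $w(t)\to f$ strongly in $H^1$, uniformly for $t\le s_*t_\alpha$. In view of \eqref{eq:Dscale} and
\[
\int_{-A}^A\eta_y^2\,dy=\ell^{-3}\int_{-\rho}^\rho(w-f_\alpha)_x^2\,dx,
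\]
this proves (H4) and contradicts Proposition \ref{prop:neck}.
\end{proof}

The system \eqref{eq:R} is non-degenerate as soon as $w>0$, whatever the sign of $v$. In this larger class of initial values, rupture is easier to produce and there is no upper restriction on $n$.

\begin{proposition}\label{prop:alln}
Let $m(\xi)=\xi^n$ with $n>1$, and let $\alpha\ge2$ and $T>0$. There is a smooth $v_0$ with $S_\alpha v_0>0$ for which \eqref{eq:R} has no non-negative weak solution on $[0,T]$.
\end{proposition}

\begin{proof}
Let $b\ge0$ be a smooth bump that rises, has a plateau, and falls. On each flank, $\int b^nb'''=\frac{n(n-1)}2\int b^{n-2}(b')^3$. By compressing the falling flank we achieve $\int_\R b^nb'''<0$. Let $0\le\varphi\in C_c^\infty((1,2))$ have integral one, and put $\psi=(S_\alpha\varphi)_x$. The form of the kernel of $S_\alpha$ shows that $\psi(0)>0$. Every non-negative weak solution satisfies
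\[
\frac d{dt}\int w\varphi=\Gamma(w):=-\int(w_{xx}+w)\big(m(w)\psi\big)_x ,
\]
and $\Gamma$ is weakly sequentially continuous on $H^2$. For $b_\lambda=b(\cdot/\lambda)$ we have $\lambda^2\Gamma(b_\lambda)\to\psi(0)\int b^nb'''$ as $\lambda\to0$. Fix $\lambda$ such that $\Gamma(b_\lambda)<0$ and $b_\lambda\varphi=0$.

Now take $v_0=S_\alpha^{-1}(b_\lambda+\eps)$ with $0<\eps\le1$. By the energy equality and $|\hat w_{\pm1}|\le\bar w$, a non-negative weak solution satisfies $\norm{w(t)}_{H^2}\le C$ and $\norm{w(t)-w(0)}_{H^1}\le C\sqrt t$, uniformly in $\eps$. There are thus $c>0$ and $t_1\in(0,T]$ such that $\Gamma(w(t))\le-c$ for $t\le t_1$ and all small $\eps$. Then $0\le\int w(t_1)\varphi\le\eps-ct_1$, which is false for $\eps<ct_1$.
\end{proof}

\section{Convergence rates and long-time dynamics for large initial values}\label{sec:rate}

We return to a fixed initial value and show that the relaxation is accurate to first order, for all times, if the limit solution stays away from zero.

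\begin{theorem}[Uniform-in-time error estimate]\label{thm:rate}
Let $u_0\in H^1(\Sp)$ and $0<T\le\infty$. Let $u$ be a weak solution of \eqref{eq:RF} on each $[0,T']\subset[0,T)$, with $u\ge c_0>0$. There are $\alpha_0$ and $C$, depending only on $m$, $c_0$ and $\norm{u_0}_{H^1}$, and constants $C_\tau$ depending also on $\tau>0$, such that the following holds. For $\alpha\ge\alpha_0$, every generalised solution with $v_0=u_0$ satisfies, at all times $t<T$ at which it is defined,
\begin{equation}\label{eq:rate}
w^\alpha(t)\ge\frac{c_0}2,\qquad \norm{w^\alpha(t)-u(t)}_{H^{-1}}\le\frac C\alpha,\qquad
\norm{w^\alpha(t)-u(t)}_{H^1}\le\frac{C_\tau}\alpha\quad\text{if }t\ge\tau .
\end{equation}
If $T=\infty$, then $u$ and every global $w^\alpha$ converge exponentially in $H^1$, as $t\to\infty$, to
\[
\bar u_0+b\cos x+c\sin x\qquad\text{and}\qquad \tfrac{\alpha}{\alpha-1}\bar u_0+b_\alpha\cos x+c_\alpha\sin x,
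\]
respectively, and $|b_\alpha-b|+|c_\alpha-c|\le C/\alpha$.
\end{theorem}

\begin{remark}\label{rem:rate}
The order $1/\alpha$ in \eqref{eq:rate} is optimal, because already the means of $w^\alpha$ and $u$ differ by $\bar u_0/(\alpha-1)$. By \eqref{eq:interp}, the whole family $w^\alpha$ converges uniformly on $[0,T)\times\Sp$. If $u_0\in H^2(\Sp)$, the theorem applies to the strong solution and gives $T_\alpha\ge T$ for $\alpha\ge\alpha_0$.
\end{remark}

On an initial time interval we measure the error in $L^\infty H^{-1}\cap L^2H^1$, as is done in \cite{CGGGR}. Afterwards we use the relative energy, cf.\ \cite{BDR}, with an exponential weight that allows us to control the first Fourier modes.

\begin{proof}
Since $u\ge c_0$, we have $u\in L^2H^3\cap H^1H^{-1}$ on bounded intervals, and testing with $u_{xx}+u$ gives $E[u(t)]+\Dc_t[u]=E[u_0]$. Thus $u$ is bounded in $H^1$ and satisfies \eqref{eq:hoelder}. As $E[u]\le\norm{\Lc u}^2$, the energy decays exponentially. The equation is uniformly parabolic with a uniformly H\"older continuous coefficient. By interior Schauder estimates, as in \cite{BF}, all derivatives of $u$ are bounded for $t\ge\tau/2$. Interpolation with the decay of $E[u]$ gives $\gamma>0$, independent of $\tau$, such that
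\begin{equation}\label{eq:decay}
\norm{\Lc u(t)}+\norm{J[u](t)}_{H^2}\le C_\tau\ee^{-\gamma t},\qquad t\ge\tau/2 .
\end{equation}
We drop the superscript $\alpha$ and put $z=w-u$, so that $|\bar z|\le C/\alpha$. We have $w(0)=S_\alpha u_0\ge c_0$. By \eqref{eq:hoelder} there is $T_1\in(0,1]$, independent of $\alpha$, such that $w\ge c_0/2$ for $t\le T_1$. Here and below, time intervals are intersected with the common interval of definition. The energy bounds give
\begin{equation}\label{eq:H3}
\int_0^{T_1}\norm u_{H^3}^2+\norm w_{H^3}^2\,dt\le C .
\end{equation}

\step{(i): The initial interval.}
Let $f$ be the primitive of $v-u$ with mean zero, and put $F=S_\alpha f$ and $r=(S_\alpha-1)u$. Then
\[
z=F_x+r,\qquad \norm F^2\le\int fF,\qquad \norm r_{H^k}\le\frac2\alpha\norm u_{H^{k+2}} .
\]
The function $f_t+J[w]-J[u]$ is constant in space. With $a=m(u)$, it follows that
\[
\frac12\frac d{dt}\int fF=-\int z_x\big(aF_{xx}+2a_xF_x+(a_{xx}+a)F\big)-\int\big(m(w)-m(u)\big)F\,\Lc w .
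\]
Here $F_{xx}=z_x-r_x$ and $\norm z_{L^\infty}\le C(\norm{z_x}+\alpha^{-1})$. Moreover, $\norm{F_x}^2\le\norm F\norm{F_{xx}}$, and the $H^1$-bound on $u$ gives $\norm{a_x}_{L^\infty}^2+\norm{a_{xx}}_{L^\infty}\le C\norm u_{H^3}$. By Young's inequality, for some $c_1>0$,
\[
\frac d{dt}\int fF+c_1\norm{z_x}^2\le C\big(1+\norm u_{H^3}^2+\norm w_{H^3}^2\big)\Big(\int fF+\alpha^{-2}\Big).
\]
Since $f(0)=0$, Gronwall's inequality and \eqref{eq:H3} yield
\begin{equation}\label{eq:initial}
\sup_{t\le T_1}\norm z_{H^{-1}}^2+\int_0^{T_1}\norm z_{H^1}^2\,dt\le C\alpha^{-2}.
\end{equation}
Interpolation with \eqref{eq:H3} gives $\int_0^{T_1}\norm z_{H^2}^2\,dt\le C/\alpha$. Also $E_\alpha[z]\le C(\norm z_{H^1}^2+\alpha^{-1}\norm z_{H^2}^2)$. For $\tau\le T_1$ there is thus a time $t_0\in(\tau/2,\tau)$ with
\begin{equation}\label{eq:t0}
E_\alpha[z(t_0)]+|\hat z_1(t_0)|^2\le C_\tau\alpha^{-2}.
\end{equation}

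\step{(ii): All later times.}
Consider $t\ge t_0$, as long as $w\ge c_0/2$. Since $S_\alpha^{-1}=1-\alpha^{-1}(1+\partial_x^2)$, we have
\[
S_\alpha^{-1}z_t+\big(m(w)\Lc z+\varrho\big)_x=0,\qquad \varrho=\big(m(w)-m(u)\big)\Lc u+\alpha^{-1}(1+\partial_x^2)J[u].
\]
We test with $z_{xx}+z$, and we project onto the first mode, where $\sigma_1=1$. For some $c_2>0$ this gives
\[
\frac d{dt}E_\alpha[z]\le-2c_2\norm{\Lc z}^2+C\norm\varrho^2,\qquad
\Big|\frac d{dt}\hat z_1\Big|\le C\big(\norm{\Lc z}+\norm\varrho\big).
\]
Decrease $\gamma$ so that $\gamma\le c_2$, and set $G=\ee^{\gamma t}E_\alpha[z]+|\hat z_1|^2+\alpha^{-2}$. Then $\norm z_{H^1}^2\le CG$, and $\norm\varrho^2\le C_\tau\ee^{-2\gamma t}G$ by \eqref{eq:decay}. Using $E_\alpha[z]\le\norm{\Lc z}^2$, we obtain
\[
G'\le-c_2\ee^{\gamma t}\norm{\Lc z}^2+C|\hat z_1|\norm{\Lc z}+C_\tau\ee^{-\gamma t}G\le C_\tau\ee^{-\gamma t}G .
\]
The coefficient is integrable on $(0,\infty)$, so \eqref{eq:t0} implies $\norm{z(t)}_{H^1}\le C_\tau/\alpha$.

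First take $\tau=T_1$, and choose $\alpha_0$ so that this bound gives $\norm z_{L^\infty}\le c_0/4$. By continuity, the condition $w\ge c_0/2$ is then never violated. The bound therefore holds for every $\tau$ and all $t\ge\tau$. Together with \eqref{eq:initial}, this proves \eqref{eq:rate}.

\step{(iii): The long-time limits.}
Let $T=\infty$. Since $w\ge c_0/2$, the energy equality holds, and $E_\alpha[w]\le\norm{\Lc w}^2$ shows that $E_\alpha[w]$ decays exponentially. So does $\int_t^{t+1}\norm{J[w]}$, and hence $\hat w_1(t)$ converges exponentially. The same argument applies to $u$. The estimate for the coefficients follows on letting $t\to\infty$ in \eqref{eq:rate}.
\end{proof}

\topic{Uniform positivity of the limit solution.}
For sufficiently degenerate mobilities, the hypothesis of Theorem \ref{thm:rate} follows from the entropies of \cite{BF,BBDK}. We include the argument in order to account for the second-order term and for the limit $t\to\infty$.

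\begin{corollary}[Large initial values]\label{cor:large}
Let $u_0\in H^1(\Sp)$ be positive and let $u$ be a global weak solution from Theorem \ref{thm:conv}. Assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $m(\xi)=O(\xi^{7/2})$ as $\xi\searrow0$;
\item $m(\xi)=O(\xi^{5/2})$ as $\xi\searrow0$, and $u$ has no zero at any finite time.
\end{enumerate}
Then $\inf u>0$, and Theorem \ref{thm:rate} applies with $T=\infty$. In particular, if $u_0\in H^2(\Sp)$, the strong solution of \eqref{eq:R} is global for all sufficiently large $\alpha$.
\end{corollary}

\begin{proof}
For $p\in\{0,1/2\}$ define $\Phi_p\ge0$ by $\Phi_p''(\xi)=\xi^{-p}/m(\xi)$ and $\Phi_p(1)=\Phi_p'(1)=0$. While $u$ is positive, it is smooth for $t>0$, and $\frac d{dt}\int\Phi_p(u)=\int u^{-p}u_x\Lc u$. With $\phi=\sqrt u$, integration by parts gives
\[
\frac d{dt}\int\Phi_{1/2}(u)=-\int\phi\,(4\phi_{xx}^2+2\phi\phi_{xx})\le\frac14\int u^{3/2},\qquad
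\frac d{dt}\int\Phi_0(u)=-\int(u_{xx}^2-u_x^2)\le-8E[u].
\]
In case (i) we have $\xi^{-2}\le C(1+\Phi_{1/2}(\xi))$. If $u$ had a first zero at a finite time, Fatou's lemma would give $\int u^{-2}<\infty$ at that time. This is impossible for a $C^{1/2}$ function with a zero. Hence (i) implies (ii).

In case (ii), the second inequality shows that $\int u^{-1/2}$ is bounded for all times. It also shows that the non-increasing function $E[u(t)]$ is integrable, so that it tends to zero. Suppose that $\min u(t_j)\to0$ for some $t_j\to\infty$. Then a subsequence of $u(t_j)$ converges uniformly to a non-negative function with a zero and with vanishing energy. This function has the form $\bar u_0(1-\cos(x-x_0))$, and its inverse square root is not integrable. This contradicts Fatou's lemma, so $\inf u>0$. The last assertion follows from Remark \ref{rem:rate}.
\end{proof}

Case (ii) includes the no-slip mobility $m(u)=u^3$. For this mobility, global positivity of the relaxation for large $\alpha$ and the rate $1/\alpha$ thus hold for every positive $u_0\in H^1(\Sp)$ for which \eqref{eq:RF} itself does not rupture in finite time.

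\end{document}
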